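\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\setlist[enumerate,1]{leftmargin=2em,label={\rm(\roman*)}}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Four lines and the center of the Askey--Wilson algebra]{Four lines and the center of\\ the universal Askey--Wilson algebra\\ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.-W. Huang showed that the center of the universal Askey--Wilson algebra $\triangle_q$ at a root of unity is presented by seven generators and one explicit relation, the equation of a family of cubic surfaces. We give a short proof, valid for every field and every root of unity. One computation with a ladder operator shows that the generators are central and produces four lines on the surface. These lines and the cyclic symmetry of $\triangle_q$ determine the equation. Apart from textbook algebra, the proof uses only the diamond lemma.
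\end{abstract}

\maketitle

{\footnotesize {\bf 2020 MSC Primary:} 17B37; {\bf Secondary:} 16U70, 33D80.}

\section{Introduction}\label{s:intro}

All algebras are associative and unital, $Z(\mathcal A)$ is the center of $\mathcal A$, and $\N=\{0,1,2,\ldots\}$. For an invertible element $s$ we write $\br{s}=s+s^{-1}$.

Let $\F$ be a field and let $q\in\F$ be nonzero. The Askey--Wilson algebras are due to Zhedanov \cite{Zh}, and their universal version $\triangle=\triangle_q$ to Terwilliger \cite{Ter}. We take the definition from \cite{Hu}, which allows $q^4=1$. The $\F$-algebra $\triangle$ has generators $A$, $B$, $C$, central generators $\alpha$, $\beta$, $\gamma$, and relations
\begin{gather}\label{e:rel}
CB=q^2BC+A',\qquad AC=q^2CA+B',\qquad BA=q^2AB+C'.
\end{gather}
Here $\delta=q-q^{-1}$, $\sigma=q^2-q^{-2}$ and
\begin{gather*}
A'=q(\sigma A-\delta\alpha),\qquad B'=q(\sigma B-\delta\beta),\qquad C'=q(\sigma C-\delta\gamma).
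\end{gather*}
The normalized Casimir element is
\begin{gather*}
\Omega=q^2+q^{-2}-qABC-q^2A^2-q^{-2}B^2-q^2C^2+qA\alpha+q^{-1}B\beta+qC\gamma.
\end{gather*}
Unless $q$ is a root of unity, $\alpha$, $\beta$, $\gamma$, $\Omega$ generate $Z(\triangle)$ \cite{Ter}.

At a root of unity the center is described by the Chebyshev polynomials $T_n\in\Z[X]$, defined by $T_n(\br{s})=\br{s^n}$. For $n\geq1$ the polynomial $T_n$ is monic of degree $n$. Put
\begin{align*}
\phi_n&=T_n(X)T_n(X_0)+T_n(X_1)T_n(X_2),\\
\psi_n&=T_{2n}(X)+T_n(X_0)^2+T_n(X_1)^2+T_n(X_2)^2+T_n(X)T_n(X_0)T_n(X_1)T_n(X_2).
\end{align*}
For a polynomial $g(X_0,X_1,X_2;X)$ write $g^{(i)}=g(X_i,X_{i+1},X_{i+2};X)$, with indices modulo $3$, and set
\begin{gather*}
\pi_n=(\phi_n^{(0)},\phi_n^{(1)},\phi_n^{(2)};\psi_n).
\end{gather*}
The main result of \cite{Hu} is the following.

\begin{thm}[Huang]\label{thm:main}
\leavevmode
\begin{enumerate}
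\item For every $n\in\N$ there is exactly one pair $\Phi_n,\Psi_n\in\Z[X_0,X_1,X_2,X]$ with $\Phi_n(\pi_m)=\phi_{mn}$ and $\Psi_n(\pi_m)=\psi_{mn}$ for all $m\in\N$.

\item Let $q$ be a root of unity and let $N$ be the order of $q^2$. As a commutative $\F$-algebra, $Z(\triangle)$ has a presentation with generators $T_N(A)$, $T_N(B)$, $T_N(C)$, $\alpha$, $\beta$, $\gamma$, $\Omega$ and the single relation
\begin{align*}
&q^N\bigl(\Phi_N^{(0)}\,T_N(A)+\Phi_N^{(1)}\,T_N(B)+\Phi_N^{(2)}\,T_N(C)\bigr)\\
&\qquad=q^NT_N(A)T_N(B)T_N(C)+T_N(A)^2+T_N(B)^2+T_N(C)^2+\Psi_N-2,
\end{align*}
in which $\Phi_N^{(i)}$ and $\Psi_N$ are evaluated at $(\alpha,\beta,\gamma;\Omega)$.
\end{enumerate}
\end{thm}

The difficult part is the relation. In \cite{Hu} it is obtained from an embedding of $\triangle$ into $U_q(\mathfrak{sl}_2)$ over a Laurent ring \cite{Ter2}, an identity of Iorgov for Chebyshev polynomials in $q$-commuting variables, and the De Concini--Kac description of $Z(U_q(\mathfrak{sl}_2))$. Ten central elements are expanded in an appendix of tables, and their coefficients are compared. Part (i) is deduced from that computation. Separate arguments give the centrality of $T_N(A)$ and exclude further relations.

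The other approach known to us is topological. By the presentation of Bullock and Przytycki \cite{BP}, the Kauffman bracket skein algebra of the four-punctured sphere is, up to signs, an extension of scalars of $\triangle$. Over $\C$ the cubic relation in that algebra follows from the Chebyshev homomorphism of Bonahon and Wong \cite{BW}, which L\^e \cite{Le} reproved by skein calculus. The center of the skein algebra of a general surface was found by Frohman, Kania-Bartoszynska and L\^e \cite{FKL}. These results reach much further than Theorem~\ref{thm:main}, and on this route the difficulty lies in constructing the Chebyshev homomorphism.

In the proof below the product $T_N(A)T_N(B)T_N(C)$ is never expanded. A degree count shows that $T_N(A)$, $T_N(B)$, $T_N(C)$ satisfy some cubic equation. On a Verma module $T_N(A)$ is a scalar and $T_N(C)$ is an affine function of $T_N(B)$, whose slope is visible from leading terms. Each Verma module therefore gives a line on the unknown cubic surface. Four such lines suffice to find the equation, and their intercepts need not be computed. Part (i) becomes an instance of the theorem on symmetric polynomials. No quantum group, quantum torus, skein theory or $q$-binomial identity is needed, and there are no case distinctions on $N$ or on the characteristic.

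Several ingredients are borrowed, although we prove all that we use. Lemmas~\ref{lem:PBW} and \ref{lem:rho} and the centrality of $\Omega$ are in \cite{Ter}. The ladder method goes back to \cite{Zh}. Operators like those of Lemma~\ref{lem:ladder} were used by Havl\'\i\v{c}ek and Po\v{s}ta \cite{HP1} and by Takenov \cite{Tak}, whose work was extended by Yu \cite{Yu}. Takenov's paper is the closest to ours in technique. The quartic of \S\ref{s:cubic} and the values of $T_N$ at its roots occur in \cite[Theorem~17]{Tak}, and \cite[Lemma~13]{Tak} is a relative of Proposition~\ref{prop:line} for the punctured torus. Both \cite{Tak} and \cite{Yu} take the theorem of Bonahon and Wong as input in order to study modules, whereas we use modules to obtain the relation. Verma modules for $\triangle$ appear in \cite{Hu2}. The factorization of the quartic is classical \cite{BG}, and a correspondence between lines on the cubic surface and polynomial representations is described in \cite{HNZZ}. The argument of \S\ref{s:basis} is a shortened form of the filtration argument in \cite{HP2,Hu}. The application to the double affine Hecke algebra given in \cite{Hu} is not treated here.

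\section{Preliminaries}\label{s:pre}

For the rest of the paper $q$ is a root of unity and $N$ is the order of $q^2$, so that $q^N=\pm1$. In \S\ref{s:uaw} we record two basic facts about $\triangle$. The other two subsections concern commutative polynomials only and end with the proof of Theorem~\ref{thm:main}(i).

\subsection{A basis and an automorphism of $\triangle$}\label{s:uaw}

Regard $\triangle$ as the algebra over the polynomial ring $L=\F[\alpha,\beta,\gamma]$ with generators $A$, $B$, $C$ and relations (\ref{e:rel}).

\begin{lem}\label{lem:PBW}
$\triangle$ is a free $L$-module with basis $A^iB^jC^k$ $(i,j,k\in\N)$.
\end{lem}
\begin{proof}
The relations rewrite $CB$, $CA$, $BA$ in terms of words that are smaller in the length-lexicographic order. By the diamond lemma \cite[Theorem~1.2]{Be}, the words that cannot be rewritten form a basis provided that the two ways of reducing the only overlap $CBA$ agree. They give $q^2ABC+A'A-BB'+C'C$ and $q^2ABC+AA'-B'B+CC'$, which are equal.
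\end{proof}

Let $\triangle_n$ be the $L$-span of the words in $A$, $B$, $C$ of length at most $n$. It has the basis $A^iB^jC^k$ with $i+j+k\leq n$. The associated graded algebra $\operatorname{gr}\triangle$ thus has the $L$-basis $A^iB^jC^k$, and
\begin{gather}\label{e:gr}
CB=q^2BC,\qquad AC=q^2CA,\qquad BA=q^2AB\qquad\hbox{in $\operatorname{gr}\triangle$}.
\end{gather}
The assignment $(A,B,C,\alpha,\beta,\gamma)\mapsto(B,C,A,\beta,\gamma,\alpha)$ permutes the relations (\ref{e:rel}), so it defines an $\F$-algebra automorphism $\rho$ of $\triangle$. Applying $\rho$, we see that the monomials $B^jC^kA^i$ with $i+j+k\leq n$ also form an $L$-basis of $\triangle_n$.

\begin{lem}\label{lem:rho}
The element $\Omega$ is fixed by $\rho$. That is,
\begin{gather}\label{e:Omega2}
\Omega=q^2+q^{-2}-qBCA-q^2B^2-q^{-2}C^2-q^2A^2+qB\beta+q^{-1}C\gamma+qA\alpha.
\end{gather}
\end{lem}
\begin{proof}
The difference of the two sides is $qBCA-qABC+q^{-1}(BB'-C'C)$. It vanishes because $q^2BCA=B(AC-B')=q^2ABC+C'C-BB'$.
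\end{proof}

\subsection{A cubic and a quartic}\label{s:cubic}

To a quadruple $p=(p_0,p_1,p_2;p_3)$ of elements of a commutative ring attach the polynomials
\begin{align*}
F_p(Y_0,Y_1,Y_2)&=Y_0Y_1Y_2+Y_0^2+Y_1^2+Y_2^2-p_0Y_0-p_1Y_1-p_2Y_2+p_3-2,\\
D_p(W)&=(W^2-4)(W^2-p_0W+p_3-2)+p_1^2+p_2^2-p_1p_2W.
\end{align*}
The entries $p_0$ and $p_3$ can be read off from $D_p$, since
\begin{gather}\label{e:top}
D_p(W)=W^4-p_0W^3+(p_3-6)W^2+\cdots.
\end{gather}
The quartic $D_p$ detects lines on the surface $F_p=0$.

\begin{lem}\label{lem:line}
Let $t$, $\mu$ and the entries of $p$ lie in a field, with $t\not=0$. Put $w=\br{t}$ and $\nu=p_2-\mu$.
\begin{enumerate}
\item If $p_1=t^{-1}\mu+t\nu$, then $D_p(w)=(w^2-4)(w^2-p_0w+p_3-2-\mu\nu)$.
\item The polynomial $F_p(w,Y,\mu-tY)$ has degree at most one in $Y$. If it is zero, then $D_p(w)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i) we have $p_1^2+p_2^2-p_1p_2w=(p_1-tp_2)(p_1-t^{-1}p_2)=-(t-t^{-1})^2\mu\nu$, and $(t-t^{-1})^2=w^2-4$. Part (ii) follows from (i) and the expansion
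\[
F_p(w,Y,\mu-tY)=(t^{-1}\mu+t\nu-p_1)Y+(w^2-p_0w+p_3-2-\mu\nu).\qedhere
\]
\end{proof}

\subsection{The polynomials $\Phi_n$ and $\Psi_n$}\label{s:poly}

Let $K=\F(a,b,c,\lambda)$ be a rational function field in four variables. Identify $X_0$, $X_1$, $X_2$, $X$ with the algebraically independent elements $\br{a}$, $\br{b}$, $\br{c}$, $\br{\lambda}$ of $K$, and put
\begin{gather*}
t_1=bc,\qquad t_2=bc^{-1},\qquad t_3=\lambda a,\qquad t_4=\lambda a^{-1}.
\end{gather*}
For each $m\geq1$ the four Laurent polynomials $\br{t_j^m}$ are distinct.

\begin{lem}\label{lem:roots}
\leavevmode
\begin{enumerate}
\item $D_{\pi_m}(W)=\prod_{j=1}^4(W-\br{t_j^m})$ for all $m\in\N$.
\item The four entries of $\pi_1$ are algebraically independent over $\F$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) It is enough to treat $m=1$ and then replace $a$, $b$, $c$, $\lambda$ by their $m$th powers. The elements $\mu=cX+bX_0$ and $\nu=c^{-1}X+b^{-1}X_0$ satisfy
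\begin{gather*}
t_1^{-1}\mu+t_1\nu=XX_1+X_2X_0=\phi_1^{(1)},\qquad \mu+\nu=XX_2+X_0X_1=\phi_1^{(2)}.
\end{gather*}
Let $w=\br{t_1}$ and $w'=\br{t_2}$. Then $w+w'=X_1X_2$ and $ww'=X_1^2+X_2^2-4$, so
\begin{gather*}
w^2-\phi_1w=-XX_0w-ww',\qquad \psi_1-2=X^2+X_0^2+ww'+XX_0(w+w').
\end{gather*}
The sum of these is $X^2+X_0^2+XX_0w'=\mu\nu$. Hence $\br{t_1}$ is a root of $D_{\pi_1}$ by Lemma~\ref{lem:line}(i). The quadruple $\pi_1$ is unchanged by $c\mapsto c^{-1}$ and by the exchange $(b,c)\leftrightarrow(\lambda,a)$. Therefore all four $\br{t_j}$ are roots.

(ii) By (i) the $t_j$ are algebraic over $\F(\pi_1)$, and hence so are $b^2=t_1t_2$ and $\lambda^2=t_3t_4$. Thus $K$ is algebraic over $\F(\pi_1)$, which must have transcendence degree four.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
Take $\F=\Q$ in Lemma~\ref{lem:roots}. The coefficients of $D_p$ are integer polynomials in $p$. By the fundamental theorem on symmetric polynomials there are integer polynomials $\Phi_n$, $\Psi_n$ such that
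\begin{gather*}
\Phi_n(p)=\sum_j T_n(w_j),\qquad \Psi_n(p)=6+\sum_{i<j}T_n(w_i)T_n(w_j)
\end{gather*}
whenever $D_p(W)=\prod_{j=1}^4(W-w_j)$. For $p=\pi_m$ the elements $T_n(w_j)=\br{t_j^{mn}}$ are the roots of $D_{\pi_{mn}}$. By (\ref{e:top}) the two right-hand sides are then $\phi_{mn}$ and $\psi_{mn}$. Uniqueness follows from the case $m=1$ and Lemma~\ref{lem:roots}(ii).
\end{proof}

\section{Four central elements of $\triangle$}\label{s:central}

By Lemma~\ref{lem:roots}(ii) we may view $L$ as a subring of $K$ through
\begin{gather*}
(\alpha,\beta,\gamma)=(\phi_1^{(0)},\phi_1^{(1)},\phi_1^{(2)}).
\end{gather*}
The $K$-algebra $\triangle_K=K\otimes_L\triangle$ contains $\triangle$ and has the $K$-basis $B^jC^kA^i$ $(i,j,k\in\N)$.

\subsection{A ladder operator}\label{s:ladder}

For $t\in K\setminus\{0,\pm1\}$ define
\begin{gather*}
\mu_t=\frac{t\gamma-\beta}{t-t^{-1}},\qquad
E_t=q^{-1}C+qtB-\mu_t,\qquad
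\omega_t=\mu_t\mu_{1/t}+\alpha\br{t}-\br{t^2}.
\end{gather*}
Then
\begin{gather}\label{e:mu}
t^{-1}\mu_t+t\mu_{1/t}=\beta,\qquad \mu_t+\mu_{1/t}=\gamma.
\end{gather}
Lemma~\ref{lem:line}(i) therefore gives $D_{\pi_1}(\br{t})=(t-t^{-1})^2(\psi_1-\omega_t)$, and Lemma~\ref{lem:roots}(i) shows that
\begin{gather}\label{e:omega}
\omega_{t_j}=\psi_1\qquad\hbox{for $j=1,2,3,4$}.
\end{gather}

\begin{lem}\label{lem:ladder}
Let $v$ be a vector in a $\triangle_K$-module with $Av=\br{qt}v$. Then
\begin{enumerate}
\item $AE_tv=\br{qt^{-1}}E_tv$;
\item $E_{1/t}E_tv=(\omega_t-\Omega)v$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\theta=\br{qt}$ and $\theta'=\br{qt^{-1}}$.

(i) The last two relations in (\ref{e:rel}) give
\begin{gather*}
A(q^{-1}C+qtB)v=(q\theta-\sigma t)\,Cv+(q^{-1}t\theta+\sigma)\,Bv+\delta(t\gamma-\beta)\,v.
\end{gather*}
The three coefficients equal $q^{-1}\theta'$, $qt\theta'$ and $(\theta-\theta')\mu_t$, the last because $\theta-\theta'=\delta(t-t^{-1})$. Now subtract $A\mu_tv=\theta\mu_tv$.

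(ii) By (\ref{e:mu}),
\begin{gather*}
E_{1/t}E_t=(tCB+t^{-1}BC)+q^2B^2+q^{-2}C^2-q\beta B-q^{-1}\gamma C+\mu_t\mu_{1/t}.
\end{gather*}
The term in parentheses is $q\theta BC+tA'$. Add (\ref{e:Omega2}) and apply the sum to $v$. All terms containing $B$ or $C$ cancel, which leaves
\begin{gather*}
(E_{1/t}E_t+\Omega)v=\bigl(\mu_t\mu_{1/t}+q(\theta-\delta t)\alpha+\br{q^2}-q\theta(q\theta-\sigma t)\bigr)v.
\end{gather*}
Here $q(\theta-\delta t)=\br{t}$ and $q\theta(q\theta-\sigma t)=\theta\theta'=\br{q^2}+\br{t^2}$, so the scalar is $\omega_t$.
\end{proof}

We shall apply the lemma to the class $v$ of $1$ in the module
\begin{gather*}
V_t=\triangle_K/\triangle_K(A-\br{qt}).
\end{gather*}
This module has the $K$-basis $B^jC^kv$ $(j,k\in\N)$, and for polynomials $g_{jk}$ over $K$ we have
\begin{gather}\label{e:eval}
\Bigl(\sum_{j,k}B^jC^kg_{jk}(A)\Bigr)v=\sum_{j,k}g_{jk}(\br{qt})\,B^jC^kv.
\end{gather}

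\subsection{The elements $\Omega$, $x$, $y$, $z$}\label{s:xyz}

To absorb signs, put
\begin{gather*}
x=q^NT_N(A),\qquad y=q^NT_N(B),\qquad z=q^NT_N(C).
\end{gather*}

\begin{thm}\label{thm:central}
Each of $\Omega$, $x$, $y$, $z$ belongs to $Z(\triangle)$.
\end{thm}
\begin{proof}
In view of $\rho$, it suffices to show that $\Omega$ commutes with $A$ and that $x$ commutes with $B$ and $C$. Choose $t\in K$ transcendental over $L$. By (\ref{e:eval}) no nonzero element of $\triangle$ annihilates $v\in V_t$, so the commutators may be tested on $v$.

Lemma~\ref{lem:ladder}(i), used for $t$ and then for $t^{-1}$, shows that $A$ multiplies $E_{1/t}E_tv$ by $\br{qt}$. By Lemma~\ref{lem:ladder}(ii) the same holds for $\Omega v$. Thus $A\Omega v=\Omega Av$.

Let $s=q^{-2}t^{-1}$, so that $\br{qs}=\br{qt}$. By Lemma~\ref{lem:ladder}(i), $A$ multiplies $v$, $E_tv$, $E_sv$ by $\br{qt}$, $\br{q^{-1}t}$, $\br{q^3t}$ respectively. Since $q^N=\pm1$, the element $x$ multiplies all three vectors by $\br{t^N}$. Their span contains $Bv$ and $Cv$ because $s\not=t$. Hence $xBv=Bxv$ and $xCv=Cxv$.
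\end{proof}

\subsection{The action of $\Omega$, $x$, $y$, $z$ on a Verma module}\label{s:verma}

The next proposition supplies the lines.

\begin{prop}\label{prop:line}
For each $t\in K\setminus\{0,\pm1\}$ there are $\eta\in K$ and an $L$-algebra homomorphism from the subalgebra $L[\Omega,x,y,z]$ of $Z(\triangle)$ to the polynomial ring $K[Y]$ such that
\begin{gather*}
\Omega\mapsto\omega_t,\qquad x\mapsto\br{t^N},\qquad y\mapsto Y,\qquad z\mapsto\eta-t^NY.
\end{gather*}
\end{prop}
\begin{proof}
Let $M=V_t/\triangle_KE_tv$. Denote by $m_j$ the image of $B^jv$ in $M$, and by $M_n$ the span of $m_0,\ldots,m_n$.

We first find a basis of $M$. Since $E_tv$ is an eigenvector of $A$, the submodule $\triangle_KE_tv$ is spanned by the vectors $B^jC^kE_tv$. Give $B^jC^kv$ the degree $j+k$. By (\ref{e:gr}) and (\ref{e:eval}),
\begin{gather*}
B^jC^kE_tv=q^{-1}B^jC^{k+1}v+q^{2k+1}tB^{j+1}C^kv+(\hbox{terms of degree at most $j+k$}).
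\end{gather*}
Order the basis of $V_t$ by degree and then by the exponent of $C$. The highest terms of the displayed vectors run exactly once through the basis vectors that involve $C$. By triangularity the $m_j$ form a basis of $M$, and $\triangle_nm_0\subseteq M_n$.

From $E_tm_0=0$ and $CB^j-q^{2j}B^jC\in\triangle_j$ we now get
\begin{gather}\label{e:lead}
Cm_j\equiv-q^{2j+2}t\,m_{j+1},\qquad E_tm_j\equiv qt(1-q^{2j})\,m_{j+1}\pmod{M_j}.
\end{gather}
The $q^{2j}$ with $1\leq j\leq N$ are the roots of $W^N-1$, so $\prod_{j=1}^N(-q^{2j})=-1$. The first congruence thus gives $C^Nm_0\equiv-t^NB^Nm_0\pmod{M_{N-1}}$, whence
\begin{gather*}
(z+t^Ny)m_0\in M_{N-1}.
\end{gather*}
This vector is annihilated by $E_t$, because $y$ and $z$ are central. As $q^{2j}\not=1$ for $0<j<N$, the second congruence in (\ref{e:lead}) shows that the kernel of $E_t$ on $M_{N-1}$ is $Km_0$. Therefore $zm_0=(\eta-t^Ny)m_0$ for some $\eta\in K$.

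Moreover $xm_0=\br{t^N}m_0$, and $\Omega m_0=\omega_tm_0$ by Lemma~\ref{lem:ladder}(ii). Consequently
\begin{gather*}
g(\Omega,x,y,z)\,m_0=g(\omega_t,\br{t^N},y,\eta-t^Ny)\,m_0
\end{gather*}
for every polynomial $g$ over $L$. The vectors $y^nm_0$ $(n\in\N)$ are linearly independent, since $y^n$ is a polynomial in $B$ of degree $nN$. Hence $g(\Omega,x,y,z)=0$ implies $g(\omega_t,\br{t^N},Y,\eta-t^NY)=0$, as required.
\end{proof}

\section{The structure of $Z(\triangle)$}\label{s:center}

\subsection{A basis}\label{s:basis}

\begin{thm}\label{thm:basis}
For every $n\in\N$ the $L$-module $Z(\triangle)\cap\triangle_n$ has the basis
\begin{gather*}
x^iy^jz^k\Omega^\ell\qquad(i,j,k,\ell\in\N,\quad ijk=0,\quad N(i+j+k)+3\ell\leq n).
\end{gather*}
\end{thm}
\begin{proof}
By (\ref{e:gr}) the commutators of $A^rB^sC^u$ with $A$ and with $C$ in $\operatorname{gr}\triangle$ are
\begin{gather*}
(q^{2(s-u)}-1)A^{r+1}B^sC^u,\qquad (1-q^{2(s-r)})A^rB^sC^{u+1}.
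\end{gather*}
So the leading form of a central element involves only monomials with $r\equiv s\equiv u\pmod N$. Each such triple is uniquely of the form $(Ni+\ell,Nj+\ell,Nk+\ell)$ with $i,j,k,\ell\in\N$ and $ijk=0$, namely with $\ell=\min(r,s,u)$. Up to a nonzero factor in $\F$, the corresponding monomial is the leading form of the central element $x^iy^jz^k\Omega^\ell$. This gives linear independence, and spanning follows by induction on $n$.
\end{proof}

In particular $R=\F[\alpha,\beta,\gamma,\Omega]$ is a polynomial ring in four variables, and
\begin{gather}\label{e:free}
\hbox{$Z(\triangle)$ is a free $R$-module with basis $x^iy^jz^k$ $(ijk=0)$.}
\end{gather}

\subsection{The cubic relation}\label{s:relation}

Let $P\in R^4$ be the value of $(\Phi_N^{(0)},\Phi_N^{(1)},\Phi_N^{(2)};\Psi_N)$ at $(\alpha,\beta,\gamma;\Omega)$. Since $q^{2N}=1$, the relation in Theorem~\ref{thm:main}(ii) takes the following form.

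\begin{thm}\label{thm:relation}
$F_P(x,y,z)=0$.
\end{thm}
\begin{proof}
The leading forms of $xyz$ and $\Omega^N$ are nonzero $\F$-multiples of $A^NB^NC^N$. Thus $xyz$ differs from a multiple of $\Omega^N$ by an element of $Z(\triangle)\cap\triangle_{3N-1}$. By Theorem~\ref{thm:basis}, $xyz$ is therefore a polynomial of degree at most two in $x$, $y$, $z$ over $R$. Write this as
\begin{gather}\label{e:unknown}
F_p(x,y,z)+\xi_0x^2+\xi_1y^2+\xi_2z^2+\zeta_0yz+\zeta_1zx+\zeta_2xy=0
\end{gather}
with $p\in R^4$ and $\xi_i,\zeta_i\in R$. These coefficients are unique by (\ref{e:free}). The automorphism $\rho$ preserves $R$ and sends $(x,y,z)$ to $(y,z,x)$. It therefore sends each entry of $(p_0,p_1,p_2)$, $(\xi_0,\xi_1,\xi_2)$ and $(\zeta_0,\zeta_1,\zeta_2)$ to the cyclically next one.

Apply to (\ref{e:unknown}) the homomorphisms of Proposition~\ref{prop:line} for $t=t_1,\ldots,t_4$. By (\ref{e:omega}) they have the same restriction $r\mapsto\bar r$ to $R$, given by $(\alpha,\beta,\gamma;\Omega)\mapsto\pi_1$. This restriction is injective by Lemma~\ref{lem:roots}(ii). By Lemma~\ref{lem:line}(ii) the term $F_p$ contributes nothing to the coefficient of $Y^2$, so
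\begin{gather*}
\bar\xi_1-\bar\zeta_0\,t_j^N+\bar\xi_2\,t_j^{2N}=0\qquad\hbox{for $j=1,2,3,4$}.
\end{gather*}
The four $t_j^N$ are distinct, so $\xi_1=\zeta_0=\xi_2=0$. By cyclic symmetry all $\xi_i$ and $\zeta_i$ vanish.

The images of (\ref{e:unknown}) now read $F_{\bar p}(\br{t_j^N},Y,\eta_j-t_j^NY)=0$ with $\eta_j\in K$. By Lemma~\ref{lem:line}(ii) the four distinct elements $\br{t_j^N}$ are roots of the monic quartic $D_{\bar p}$. Hence $D_{\bar p}=D_{\pi_N}$ by Lemma~\ref{lem:roots}(i), and (\ref{e:top}) gives
\begin{gather*}
\bar p_0=\phi_N=\Phi_N(\pi_1),\qquad \bar p_3=\psi_N=\Psi_N(\pi_1).
\end{gather*}
By injectivity $p_0=\Phi_N(\alpha,\beta,\gamma;\Omega)$ and $p_3=\Psi_N(\alpha,\beta,\gamma;\Omega)$. Since $p_1=\rho(p_0)$ and $p_2=\rho^2(p_0)$, we conclude that $p=P$.
\end{proof}

\subsection{The presentation}\label{s:presentation}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
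By Theorems~\ref{thm:central} and \ref{thm:relation} there is an $R$-algebra homomorphism
\begin{gather*}
R[Y_0,Y_1,Y_2]/(F_P)\longrightarrow Z(\triangle),\qquad (Y_0,Y_1,Y_2)\mapsto(x,y,z).
\end{gather*}
Modulo $F_P$ the product $Y_0Y_1Y_2$ equals a polynomial of degree two. By induction on the degree, the source is spanned over $R$ by the monomials $Y_0^iY_1^jY_2^k$ with $ijk=0$. By (\ref{e:free}) these are mapped to an $R$-basis of $Z(\triangle)$, so the homomorphism is bijective. As $R$ is the polynomial ring in $\alpha$, $\beta$, $\gamma$, $\Omega$, this is the asserted presentation.
\end{proof}

\end{document}
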